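\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\SSS}{\mathbb S}
\newcommand{\Verts}{\mathcal V}
\newcommand{\Edges}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Generic global rigidity in spaces of constant curvature]
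{Generic Global Rigidity in Spaces of Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gortler, Healy and Thurston proved that a graph which fails Connelly's
stress condition has no globally rigid generic framework in Euclidean
space. We find all the spaces of constant curvature, of any dimension
and signature, in which their theorem holds. It holds in hyperbolic
space of every dimension, and so in all three Riemannian geometries.
It also holds in the de Sitter plane.

In every other indefinite space it is false: there is a minimally
rigid graph with some generic frameworks that are globally rigid and
others that are not. This answers the question of Gortler and Thurston
on whether global rigidity is a generic property, positively for
hyperbolic space and negatively for every indefinite pseudo-Euclidean
space.
\end{abstract}

\maketitle

\section{Introduction}

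In this paper we decide in which geometries the global rigidity of a
generic framework depends only on its graph. In Euclidean space it
does. Connelly~\cite{Con05} gave a condition on equilibrium stresses
that makes every generic framework of a graph globally rigid, and
Gortler, Healy and Thurston~\cite{GHT} showed that when the condition
fails, no generic framework is globally rigid.

Connelly's half of this characterization is algebraic, and survives a
change of curvature or signature. The other half rests on the degree
of a proper map between real spaces, and properness comes from the
positivity of the metric. Gortler and Thurston~\cite{GT} asked whether
this half remains true in hyperbolic and pseudo-Euclidean spaces. We
give the answer for all spaces of constant curvature.

\subsection{Definitions and results}

\begin{definition}
Let $\RR^{a,b}$ be $\RR^{a+b}$ with a symmetric bilinear form having
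$a$ positive and $b$ negative squares. The \emph{space forms} of
signature $(s,t)$ and dimension $d=s+t\ge1$ are $X^{s,t}_0=\RR^{s,t}$
and
\[
X^{s,t}_{1}=\{\,x\in\RR^{s+1,t}\mid \ip xx=1\,\},\qquad
X^{s,t}_{-1}=\{\,x\in\RR^{s,t+1}\mid \ip xx=-1\,\}.
\]
The \emph{squared length} between two points is $\ip{x-y}{x-y}$. A
space form is \emph{definite} if $st=0$.
\end{definition}

Negating the form exchanges $X^{s,t}_\kappa$ and $X^{t,s}_{-\kappa}$,
and we identify the two. The definite space forms are then Euclidean
space $\EE^d$, the sphere $\SSS^d$, and hyperbolic space $\HH^d$.
(Strictly, $\HH^d$ is one of the two sheets of $X^{d,0}_{-1}$. Edge
lengths detect whether a connected framework lies in one sheet, so the
distinction will not matter.) The indefinite surfaces are the
\emph{Minkowski plane} $\RR^{1,1}$ and the \emph{de Sitter plane}
$X^{1,1}_{1}$.

\begin{definition}
Let $\Gamma$ be a graph with $n$ vertices $\Verts$ and edges $\Edges$.
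A \emph{framework} of $\Gamma$ in a space form $X$ is a point
$p\in X^\Verts$. Two frameworks are \emph{equivalent} if their squared
lengths agree on all edges, and \emph{congruent} if they agree on all
pairs of vertices. A framework is \emph{globally rigid} if each
framework in $X$ equivalent to it is congruent to it. It is
\emph{generic} if every polynomial over $\QQ$ that vanishes at $p$
vanishes on all of $X^\Verts$.
\end{definition}

Generic frameworks are dense. For them, congruence is the same as
being related by an isometry of $X$.

\begin{definition}
A \emph{stress matrix} of a framework $p$ in $\EE^d$ is a symmetric
$\Verts\times\Verts$ matrix that is supported on the diagonal and the
edges, and annihilates the vector $\one$ of all ones and the $d$
coordinate vectors of $p$. The graph has a \emph{minimal stress kernel
in $\EE^d$} if a generic framework has a stress matrix with kernel of
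dimension $d+1$.
\end{definition}

\begin{theorem}[Connelly~\cite{Con05}, Gortler--Healy--Thurston~\cite{GHT}]
\label{thm:ght}
Let $\Gamma$ have at least $d+2$ vertices. If $\Gamma$ has a minimal
stress kernel in $\EE^d$, all of its generic frameworks in $\EE^d$ are
globally rigid. Otherwise none of them is.
\end{theorem}

The second assertion is the main theorem of~\cite{GHT}. Our main
result extends it.

\begin{theorem}\label{thm:main}
Let $X$ be $\EE^d$, $\SSS^d$ or $\HH^d$, or let $d=2$ and $X$ be the
de Sitter plane. Let $\Gamma$ have at least $d+2$ vertices and no
minimal stress kernel in $\EE^d$. Then no generic framework of
$\Gamma$ in $X$ is globally rigid. If moreover $\Gamma$ is generically
locally rigid in $\EE^d$, the frameworks equivalent to a generic one
fall into an even number of congruence classes.
\end{theorem}

The new cases are $\HH^d$ and the de Sitter plane, and no further case
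can be added. To state this, recall that the \emph{cone} $\Gamma^*$ is
obtained from $\Gamma$ by adding a vertex adjacent to all the others.
Let $\Gamma_2$ be the graph of the cube with one long diagonal, let
$\Gamma_3=K_{4,6}$, and let $\Gamma_{d+1}=\Gamma_d^*$ for $d\ge3$.

\begin{theorem}\label{thm:sharp}
Let $X$ be an indefinite space form of dimension $d$, other than the
de Sitter plane. Then $\Gamma_d$ does not have a minimal stress kernel
in $\EE^d$, but there is a non-empty open set of frameworks of
$\Gamma_d$ in $X$ that are all globally rigid.
\end{theorem}

Global rigidity is called a \emph{generic property} in $X$ if, for
each graph, either all or none of its generic frameworks in $X$ are
globally rigid.

\begin{corollary}\label{cor:class}
Global rigidity is a generic property in a space form $X$ if and only
if $X$ is definite or is the de Sitter plane. In these spaces, a
generic framework with at least $d+2$ vertices is globally rigid if
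and only if its graph has a minimal stress kernel in $\EE^d$.
\end{corollary}

In particular, the randomized algorithm of~\cite[Section 5]{GHT}
decides global rigidity of generic hyperbolic frameworks. In the
spaces of Theorem~\ref{thm:sharp} no test that reads only the graph
can be correct. We do not characterize the graphs that behave like
$\Gamma_d$ in those spaces.

\subsection{Relationship to previous work}

We use the following results. Here ``generically'' means ``for all
generic frameworks''.

\begin{theorem}\label{thm:known}
Let $\Gamma$ have at least $d+2$ vertices.
\begin{enumerate}
\item \cite[Theorem 4.4]{GHT} $\Gamma$ is generically globally rigid
in $\EE^d$ if and only if the kernels of all stress matrices of a
generic framework intersect in a space of dimension $d+1$.
\item \cite{Whi,CW} $\Gamma$ is generically locally (respectively
globally) rigid in $\EE^d$ if and only if $\Gamma^*$ is so in
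$\EE^{d+1}$.
\item \cite{GT} If $s+t=d$, then $\Gamma$ is generically globally
rigid in $\EE^d$ if and only if it is so in $\RR^{s,t}$.
\end{enumerate}
\end{theorem}

Through coning, Connelly and Whiteley~\cite{CW} transfer
Theorem~\ref{thm:ght} to the sphere. The closest work to ours is that
of Gortler and Thurston~\cite{GT}. For a graph without a minimal
stress kernel, they show that \emph{some} generic framework in
$\RR^{s,t}$ or $\HH^d$ is not globally rigid. They obtain this for
\emph{every} generic framework only under an extra hypothesis, that
the graph contains a generically globally rigid subgraph on at least
$d+1$ vertices, and they leave the general question open.
Theorem~\ref{thm:main} removes the hypothesis in $\HH^d$.
Theorem~\ref{thm:sharp} shows that it cannot be removed in any
indefinite $\RR^{s,t}$.

Jackson and Owen~\cite{JO} found that $\Gamma_2$ has $45$ complex
realizations in the plane. As observed in~\cite{JO,GT}, its number of
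realizations in the Minkowski plane is therefore odd, which rules out
a parity argument there. Dewar, Nixon and Smith~\cite{DNS} have since
found infinitely many graphs with an odd number of complex
realizations. These results leave open whether the real count can drop
to one, which is what we prove for $\Gamma_2$. Complete bipartite
graphs have been a source of examples in this subject since
Connelly's work on $K_{5,5}$~\cite{Con91}.

\subsection{Structure of the paper}

Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The examples
for Theorem~\ref{thm:sharp} occupy Section~\ref{sec:plane} (the
Minkowski plane) and Section~\ref{sec:three} (dimension three). In
Section~\ref{sec:higher} we pass to higher dimensions and deduce
Corollary~\ref{cor:class}. No step relies on machine computation.

\section{Proof of main theorem}\label{sec:proof}

We follow the strategy of~\cite{GHT}: restrict the length map to the
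frameworks that satisfy the stresses of the given one, show that the
image is flat, and compute a degree modulo two. We do this for Gram
matrices. In Lorentzian signature the map need not be proper, but it
is proper over a convex part of the range, and this part contains the
measurements of a \emph{Euclidean} configuration. Those measurements
have no Lorentzian preimage, so the degree is zero. The de Sitter
plane then follows by comparison with the complex count.

\subsection{Gram matrices}

The case $X=\EE^d$, including the parity statement, is in~\cite{GHT}.
In the other cases put $r=d+1$ and write
$X=\{\,x\in\RR^{a,b}\mid\ip xx=1\,\}$, where $(a,b)$ is $(r,0)$,
$(1,r-1)$ or $(2,1)$. Let $\eta$ be the diagonal matrix of the form. A
framework is an $n\times r$ matrix $p$ with Gram matrix
$P=p\eta p^T$. Let $\pi$ be the linear map that records the diagonal
entries and the edge entries of a symmetric $\Verts\times\Verts$
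matrix. The congruence classes of frameworks equivalent to $p$ are the
real symmetric matrices $Q$ with $\pi(Q)=\pi(P)$ that have at most $a$
positive and at most $b$ negative eigenvalues.

The number of these matrices does not change when the rows of $p$ are
multiplied by positive scalars. Starting from a generic framework in
$X$ and using scalars algebraically independent over its coordinates,
we may therefore assume that \emph{the entries of $p$ are
algebraically independent and $P$ has positive diagonal}. Put
$y_0=\pi(P)$.

The differential of $p\mapsto\pi(p\eta p^T)$ has image
\[
T_p=\{\,\pi(pq^T+qp^T)\mid q\in\RR^{n\times r}\,\},
\]
whatever $\eta$ is. Identify functionals on the range of $\pi$ with
symmetric matrices $\Omega$ supported on the diagonal and the edges,
by $\pi(Q)\mapsto\tr(\Omega Q)$. Then $\Omega$ annihilates $T_p$ if
and only if $\Omega p=0$. In this section we call such an $\Omega$ a
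\emph{stress} of $p$. Let $K=K(p)\subset\RR^\Verts$ be the
intersection of the kernels of all stresses, and let $k=\dim K$. The
columns of $p$ lie in $K$.

Now view $p$ as a framework of $\Gamma^*$ in $\EE^r$ with the new
vertex at the origin. This is a translate of a generic framework. Its
stress matrices are the stresses of $p$, bordered so that their rows
sum to zero, and their kernels intersect in dimension $k+1$. By
Theorems~\ref{thm:ght} and~\ref{thm:known}, our hypothesis on $\Gamma$
gives
\begin{equation}\label{eq:k}
k\ge r+1.
\end{equation}

The symmetric matrices of rank $r$ form a manifold of dimension
$nr-\binom r2$. By Theorem~\ref{thm:known}(2), $\dim T_p$ equals this
number exactly when $\Gamma$ is generically locally rigid in $\EE^d$.
If it is smaller, the constant rank theorem gives a
positive-dimensional fiber through $P$, and we are done. So assume
that $\Gamma$ is generically locally rigid. In particular it is
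connected.

\subsection{The domain}

Let $\Sigma$ be the irreducible variety of complex symmetric
$\Verts\times\Verts$ matrices of rank at most $r$, and let $M$ be the
Zariski closure of $\pi(\Sigma)$. The map $\pi\colon\Sigma\to M$ is
generically finite, say of degree $c$, and is defined over $\QQ$.
Hence there is a non-empty Zariski open set $U$ of smooth points of
$M$, defined over $\QQ$, such that each $y\in U$ has exactly $c$
preimages in $\Sigma$, all of rank $r$, at each of which $\pi|_\Sigma$
is an immersion. By genericity $y_0\in U$.

Write $\Sym^2K$ for the real symmetric matrices whose columns lie in
$K$. The next lemma is Connelly's observation~\cite{Con05} that
equivalent frameworks share their stresses.

\begin{lemma}\label{lem:fiber}
Every real $Q\in\Sigma$ with $\pi(Q)=y_0$ lies in $\Sym^2K$.
\end{lemma}

\begin{proof}
Write $Q=q\eta'q^T$ with $q$ a real $n\times r$ matrix and $\eta'$ a
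diagonal matrix of signs. As $y_0\in U$, both $T_p$ and $T_q$ are the
real tangent space of $M$ at $y_0$. So $\Omega q=0$ for each stress
$\Omega$ of $p$.
\end{proof}

\begin{definition}
For $a+b=r$, let $Z^{a,b}$ be the closed set of matrices in $\Sym^2K$
with at most $a$ positive and at most $b$ negative eigenvalues. Let
$N(a,b)$ be the number of preimages of $y_0$ in $Z^{a,b}$.
\end{definition}

By Lemma~\ref{lem:fiber}, our task is to show that $N(a,b)$ is even
for the three signatures above. The matrices of rank $r$ in $Z^{a,b}$
form a manifold of dimension
\[
\delta=kr-\binom r2 .
\]
The rest of $Z^{a,b}$, which we call its \emph{singular part}, has
rank at most $r-1$. Its dimension is thus at most $\delta-(k-r+1)$,
and this is at most $\delta-2$ by~\eqref{eq:k}.

\subsection{The range}

Let $L=\pi(\Sym^2K)$. The following is a form of the linearity of the
fibers of the Gauss map (see~\cite{FP} and
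\cite[Sections 2.3 and 4]{GHT}). We include a direct proof.

\begin{lemma}\label{lem:flat}
The linear space $L$ has dimension $\delta$ and is contained in $M$.
\end{lemma}

\begin{proof}
Let $x\in K$. Each stress annihilates $\pi(xx^T)$, so
$\pi(xx^T)=\pi(pq^T+qp^T)$ for some $q$. We claim that the columns of
$q$ lie in $K$.

Fix a stress $\Omega$ and any $n\times r$ matrix $w$. Since $p$ is
generic, the space of stresses and the space $K$ have locally constant
dimension near $p$, and so form smooth vector bundles. We may thus
extend $\Omega$ and $x$ smoothly to a stress $\Omega_\tau$ of
$p+\tau w$ and a vector $x_\tau\in K(p+\tau w)$. Differentiation at
$\tau=0$ gives
\[
\dot\Omega p+\Omega w=0,\qquad \dot\Omega x+\Omega\dot x=0 .
\]
The second equation and $\Omega x=0$ give $x^T\dot\Omega x=0$. Since
$\dot\Omega$ is supported on the diagonal and the edges,
\[
0=\tr(\dot\Omega xx^T)=2\tr(q^T\dot\Omega p)=-2\tr(q^T\Omega w).
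\]
As $w$ was arbitrary, $\Omega q=0$, which proves the claim.

The matrices $xx^T$ span $\Sym^2K$. So $\pi$ maps the tangent space at
$P$ of the rank $r$ locus in $\Sym^2K$ onto $L$. It does so
injectively because $y_0\in U$. Hence $\dim L=\delta$. Also
$\pi(\Sigma)$ contains an open subset of $L$, so $L\subset M$.
\end{proof}

\subsection{The map}

\begin{proposition}\label{prop:even}
The numbers $N(r,0)$ and $N(1,r-1)$ are even.
\end{proposition}

\begin{proof}
For $(a,b)=(r,0)$ let $W=L$. For $(a,b)=(1,r-1)$ let $W$ be the set of
points of $L$ whose diagonal entries are all positive. In both cases
$W$ is a convex open subset of $L$ containing $y_0$. We claim that
\[
\pi\colon Z^{a,b}\cap\pi^{-1}(W)\to W
\]
is proper and is not onto.

In the first case the matrices are positive semidefinite. Their
entries are bounded by their diagonal entries, and no point with a
negative diagonal entry is attained.

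In the second case, each $Q$ in the domain is the Gram matrix of
vectors of positive square in $\RR^{1,r-1}$. The lines they span are
points $\hat q_u$ of $\HH^d$, and
\begin{equation}\label{eq:cosh}
|Q_{uw}|=\sqrt{Q_{uu}Q_{ww}}\,\cosh\operatorname{dist}(\hat q_u,\hat q_w).
\end{equation}
Over a compact subset of $W$ the diagonal entries are bounded and
bounded away from zero, so the hyperbolic lengths of the edges are
bounded. As $\Gamma$ is connected, all the distances are bounded, and
hence so is $Q$. This proves properness. Next consider the Euclidean
Gram matrix $pp^T\in\Sym^2K$. The point $y=\pi(pp^T)$ lies in $W$, and
it satisfies $y_{uw}^2<y_{uu}y_{ww}$ on each edge by the
Cauchy--Schwarz inequality. By~\eqref{eq:cosh} it has no preimage.

Remove from $W$ the image of the singular part. This is a closed
semi-algebraic subset of codimension at least two, so the remainder
$W'$ is open and connected. Over $W'$ we have a proper smooth map
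between manifolds of dimension $\delta$. The number of preimages of a
regular value is then constant modulo two, and it is even because some
point has no preimage. Finally, $y_0\in U$ shows that $y_0$ lies in
$W'$ and is a regular value.
\end{proof}

This proves Theorem~\ref{thm:main} for $\SSS^d$ and $\HH^d$.

\subsection{The de Sitter plane}

Now let $r=3$. We show that $c$ is even by finding real measurements
with no real preimage. The obstruction, a positive definite block
together with a negative definite one, is also used in the study of
typical ranks by Bernstein, Blekherman and Lee~\cite{BBL}.

\begin{lemma}\label{lem:c-even}
If $r=3$, then $c$ is even.
\end{lemma}

\begin{proof}
Each vertex $u$ gives a coordinate functional $e_u\in K^*$. These span
$K^*$, and any three are independent because $p$ is generic. We first
find two disjoint edges whose four functionals are independent.

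The graph is rigid in the plane and has at least four vertices, so it
has two disjoint edges $f$ and $f'$. If their functionals are
dependent, they span a three-dimensional space $\Pi$. By~\eqref{eq:k}
and connectivity there is an edge $uw$ with $e_u\in\Pi$ and
$e_w\notin\Pi$. One of $f,f'$ avoids $u$, and that edge together with
$uw$ is the pair we want.

The $4\times4$ block of a matrix in $\Sym^2K$ on these four vertices
can be prescribed freely. So there is a non-empty open set of $y\in L$
for which the $2\times2$ block on the first edge is positive definite
and that on the second is negative definite. A real matrix with such
blocks has at least two positive and two negative eigenvalues, and so
is not in $\Sigma$. By Lemma~\ref{lem:flat}, $U\cap L$ is Zariski open
in $L$, and it contains $y_0$. We may therefore choose such a $y$ in
$U$. Complex conjugation pairs off its $c$ preimages.
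\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the de Sitter plane remains. The non-real preimages of $y_0$ come
in conjugate pairs, so Lemmas~\ref{lem:fiber} and~\ref{lem:c-even}
show that
\[
N(3,0)+N(2,1)+N(1,2)+N(0,3)
\]
is even. The last term is zero because $y_0$ has positive diagonal.
The first and third are even by Proposition~\ref{prop:even}. Hence
$N(2,1)$ is even.
\end{proof}

\section{The Minkowski plane}\label{sec:plane}

We describe $\Gamma_2$ as follows. It has an edge $oo'$ and a hexagon
$w_0\dots w_5$, with indices in $\ZZ/6$. The vertex $w_i$ is joined to
$o$ for even $i$ and to $o'$ for odd $i$.

\begin{proposition}\label{prop:plane}
There is a non-empty open set of squared edge lengths for $\Gamma_2$,
each realized by exactly one congruence class of frameworks in
$\RR^{1,1}$.
\end{proposition}

We reduce the problem to six equations in six unknowns, solve a
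limiting system by hand, and check that no real solutions appear when
we move away from the limit.

\subsection{The equations}

Use null coordinates, in which $(x,y)$ has squared length $xy$. (These
are also the coordinates used to count complex realizations
in~\cite{CGG}.) Let $\epsilon$ be the squared length of $oo'$, let
$\lambda_i$ be that of the edge from $w_i$ to $o$ or $o'$, and let
$\lambda_{i,i+1}$ be that of $w_iw_{i+1}$. Assume that $\epsilon$ and
the $\lambda_i$ are non-zero. After an isometry, $o=(0,0)$ and
$o'=(1,\epsilon)$, and
\[
w_i=(\xi_i,\ \lambda_i/\xi_i)\quad(i\text{ even}),\qquad
w_i=(1-\xi_i,\ \epsilon-\lambda_i/\xi_i)\quad(i\text{ odd}),
\]
for non-zero reals $\xi_i$. The reflection
$(x,y)\mapsto(y/\epsilon,\epsilon x)$ fixes $o$ and $o'$ and acts by
\begin{equation}\label{eq:mirror}
\xi_i\mapsto\lambda_i/(\epsilon\xi_i).
\end{equation}
The edges of the hexagon impose
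\[
(1-\xi_i-\xi_{i+1})
(\epsilon-\lambda_i/\xi_i-\lambda_{i+1}/\xi_{i+1})=\lambda_{i,i+1}.
\]
Put $m_i=1/\lambda_i$ and
$k_i=m_i+m_{i+1}+m_im_{i+1}(\epsilon-\lambda_{i,i+1})$. We may use
$(\epsilon,m,k)$ as coordinates on the space of squared lengths.
Clearing denominators gives
\begin{equation}\label{eq:H}
m_i\xi_i(1-\xi_i)+m_{i+1}\xi_{i+1}(1-\xi_{i+1})
=\xi_i\xi_{i+1}\bigl(k_i-\epsilon m_im_{i+1}(\xi_i+\xi_{i+1})\bigr).
\end{equation}
This system also makes sense for $\epsilon=0$.

For all values of the parameters, \eqref{eq:H} is satisfied by the
$18$ vectors in $\{0,1\}^6$ with no two cyclically adjacent ones. We
call these solutions \emph{spurious}: they have zero coordinates and
do not come from frameworks. The Jacobian at the origin is always
singular, since the alternating sum of the equations has no linear
term.

\begin{definition}
A system of six polynomial equations in $\xi$ is \emph{good} if its
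real solutions are the $18$ spurious ones and one more, which has no
zero coordinate, and all of them are simple except the origin, which
has multiplicity two.
\end{definition}

\begin{lemma}\label{lem:stable}
Consider a continuous family of real systems of bounded degree, each
having the spurious solutions and a singular Jacobian at the origin.
Suppose that one member is good, and let $C$ be a closed ball with its
real solutions in the interior. Then the real solutions in $C$ of each
nearby member are as in the definition of a good system.
\end{lemma}

\begin{proof}
By compactness, they lie close to solutions of the good member. Near a
simple solution there is exactly one solution, and it is real and
simple. In a small complex neighborhood of the origin the total
multiplicity remains two, and the origin accounts for all of it.
\end{proof}

\subsection{A limiting system}

Take $\epsilon=0$ and, for a large number $\mu$,
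\begin{equation}\label{eq:params}
m=(1,8,\mu,-1,-8,-\mu),\qquad k=(4,12,-1,-4,-12,1).
\end{equation}
Write $\xi=(u,v,\sigma,\bar u,\bar v,\bar\sigma)$; the bars are only
labels. Put $A(u)=u(1-u)$ and $B(v)=8v(1-v)$. Taking the equation for
$i=0$, the difference of those for $i=1,2$, and the one for $i=1$, we
get
\begin{align}
A(u)+B(v)&=4uv,\label{eq:E}\\
B(v)+A(\bar u)&=\sigma(12v+\bar u),\label{eq:F}\\
\sigma(1-\sigma)&=\mu^{-1}\bigl(12v\sigma-B(v)\bigr).\label{eq:G}
\end{align}
The equations for $i=3,4,5$ give the same three equations with barred
and unbarred variables exchanged. We call these their \emph{partners}.
Note that \eqref{eq:E} defines an ellipse.

\begin{lemma}\label{lem:limit}
The system \eqref{eq:E}--\eqref{eq:G} with its partners is good when
$\mu^{-1}=0$.
\end{lemma}

\begin{proof}
Here $\sigma,\bar\sigma\in\{0,1\}$ are simple roots, so we fix them
and study the other four equations. The ellipse passes through
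$(0,0)$, $(1,0)$ and $(0,1)$, with tangents $du+8\,dv=0$, $du=4\,dv$
and $3\,du+8\,dv=0$. At each of these points, any one of $u$, $v$,
$A(u)$, $B(v)$ is a local coordinate on it.

\smallskip
\emph{The case $\sigma=\bar\sigma=0$.}
Put $a=A(u)$, $b=B(v)$ and $h=uv=(a+b)/4$. Then $A(\bar u)=-b$,
$B(\bar v)=-a$ and $\bar u\bar v=-h$. For any $u,v$, the quantities
$\alpha=u(1-u)$, $\beta=v(1-v)$ and $h=uv$ satisfy
\[
(\alpha\beta-h^2)^2=h(h-\alpha)(h-\beta),
\]
as both sides equal $u^2v^2(1-u-v)^2$. Apply this to $(u,v)$, where
$(\alpha,\beta,h)=(a,b/8,h)$, and to $(\bar u,\bar v)$, where the
triple is $(-b,-a/8,-h)$. The two left sides agree, so
\[
0=h\bigl[(h-a)(h-b/8)+(h-b)(h-a/8)\bigr]
 =h\bigl[\tfrac14ab-\tfrac52h^2\bigr].
\]
Since $ab\le(a+b)^2/4=4h^2$, we get $h=0$. Hence $(u,v)$ and
$(\bar u,\bar v)$ are each one of the three points above. These are
nine spurious solutions.

Locally they are intersections of two smooth curves in the
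$(a,b)$-plane. At the three points, the first curve has slope
$db/da=-1,-2,3$, and the second has slope $-1,-\frac12,\frac13$. So
the intersections are transverse except at $\xi=0$. There the curves
are $a+b=-\frac12a^2+O(a^3)$ and $a+b=\frac12a^2+O(a^3)$, and the
multiplicity is two.

\smallskip
\emph{Consequences of $\sigma=1$.}
Put $w=-v$. Equation~\eqref{eq:F} becomes
\begin{equation}\label{eq:sq}
\bar u^2=4w(1-2w),
\end{equation}
so $w\ge0$. If $w=0$, then $\bar u=0$. Suppose $w>0$.
Equation~\eqref{eq:E} reads $u^2-(1+4w)u+8w(1+w)=0$. Its discriminant
is $1-24w-16w^2$, so $w<1/24$. The quadratic is positive at $u=0$ and
$u=1$ and has its minimum between them, so $0<u<1$. Since
$A(u)=4w(2+2w-u)$, we obtain
\begin{equation}\label{eq:theta}
\bar u^2=\theta A(u),\qquad
\theta=\frac{1-2w}{2+2w-u}\in(\tfrac25,1).
\end{equation}

\smallskip
\emph{The case $\sigma=1$, $\bar\sigma=0$.}
Suppose $w>0$, and put $t=A(u)\in(0,\frac14]$. The partner
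of~\eqref{eq:F} says $t=8\bar v^2-8\bar v$. The partner
of~\eqref{eq:E} then says $\bar u^2+t=\bar u(1-4\bar v)$. Squaring and
using~\eqref{eq:theta},
\[
t(2+\theta+\theta^{-1})=(1-4\bar v)^2=1+t+8\bar v^2 .
\]
So $t(1+\theta+\theta^{-1})\ge1$. This is impossible, because
$t\le\frac14$ and $\theta+\theta^{-1}<3$. Hence $v=\bar u=0$ and
$u,\bar v\in\{0,1\}$, giving four spurious solutions. At each of them
the linearized equations give in turn $dv=0$, $du=0$, $d\bar v=0$ and
$d\bar u=0$, so they are simple. The case $\sigma=0$, $\bar\sigma=1$
is symmetric.

\smallskip
\emph{The case $\sigma=\bar\sigma=1$.}
Put $\bar w=-\bar v\ge0$. If $w=0$, then $\bar u=0$. This forces
$\bar w=0$ and then $u=0$, and we have the last spurious solution. It
is simple, since the linearized equations give $dv=d\bar v=0$ and then
$du=d\bar u=0$. The same holds if $\bar w=0$.

Otherwise $u,\bar u\in(0,1)$. For $u\in(0,1)$ let $w(u)$ be the unique
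positive value of $w$ allowed by~\eqref{eq:E}, and let
$\Phi(u)=\sqrt{4w(u)(1-2w(u))}$. The remaining equations are
\[
\bar u=\Phi(u),\qquad u=\Phi(\bar u).
\]
By~\eqref{eq:theta}, $\Phi<\frac12$, so we may work on $(0,\frac12]$.
There $w'=(1-2u+4w)/(8+16w-4u)$ is positive. Also $w$ is concave with
$w(0)=0$, since $-w$ describes the lower arc of the ellipse. Thus
$0<uw'/w\le1$, and
\[
0<\frac{u\,\Phi'(u)}{\Phi(u)}
=\frac12\cdot\frac{1-4w}{1-2w}\cdot\frac{uw'}{w}\le\frac12 .
\]
So $\Phi$ is a contraction of $(0,\frac12]$ in the complete metric
given by the coordinate $\log u$. There is therefore exactly one
solution, with $u=\bar u$ the fixed point of $\Phi$. It has no zero
coordinate, and it is simple because $\Phi'(u)^2\le\frac14$.
\end{proof}

\subsection{Leaving the limit}

\begin{proof}[Proof of Proposition~\ref{prop:plane}]
For $\mu\ge1$, the real solutions of \eqref{eq:E}--\eqref{eq:G} and
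their partners are uniformly bounded: $(u,v)$ and $(\bar u,\bar v)$
lie on the ellipse, and then~\eqref{eq:G} and its partner bound
$\sigma$ and $\bar\sigma$. By Lemmas~\ref{lem:stable}
and~\ref{lem:limit} we can fix a large $\mu$ for which~\eqref{eq:H} is
good at $\epsilon=0$ and the parameters~\eqref{eq:params}.

Now let $(\epsilon,m,k)$ be close to these values, with
$\epsilon\ne0$, and consider any framework with the corresponding
lengths. Equation~\eqref{eq:H} for $i=0$ is
\[
m_0\xi_0^2+k_0\xi_0\xi_1+m_1\xi_1^2
=m_0\xi_0+m_1\xi_1+\epsilon m_0m_1\xi_0\xi_1(\xi_0+\xi_1),
\]
and its left side is positive definite. Let $R$ and $\rho$ be the
larger and the smaller of $|\xi_0|,|\xi_1|$. Then
$R^2\le C_0(R+|\epsilon|\rho R^2)$ for a uniform constant $C_0$. So
either $R\le2C_0$ or $|\epsilon|\rho\ge1/(2C_0)$. Applying the
reflection~\eqref{eq:mirror} in the second case, we may assume that
$\xi_0$ and $\xi_1$ are bounded by a uniform constant.

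As a quadratic in $\xi_{i+1}$, equation~\eqref{eq:H} has leading
coefficient $-m_{i+1}(1-\epsilon m_i\xi_i)$. For small $\epsilon$ we
can therefore bound $\xi_2,\dots,\xi_5$ in turn. So every congruence
class is represented by a non-spurious solution in a fixed ball, which
we may take as large as we like. By Lemma~\ref{lem:stable} the ball
contains exactly one such solution. It has no zero coordinate, so it
does define a framework.
\end{proof}

\section{A bipartite graph in dimension three}\label{sec:three}

\begin{proposition}\label{prop:three}
For each $\kappa\in\{-1,0,1\}$ there is a non-empty open set of
squared edge lengths for $K_{4,6}$, each realized by exactly one
congruence class of frameworks in $X^{2,1}_\kappa$.
\end{proposition}

Here we use a feature that is absent in the plane: complex
realizations with the same real lengths can be real in two different
indefinite signatures. We make the four edges at one vertex very long.
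The realizations then degenerate, and the signature of each can be
read from its limit. We arrange that only one has the signature we
want.

\subsection{The equations}

To treat the three curvatures together, let $\kappa$ be any real
number. Choose a non-zero $\iota\in\RR^{3,2}$ with
$\ip\iota\iota=-\kappa$, and let
\[
Y_\kappa=\{\,x\in\RR^{3,2}\mid\ip xx=0,\ \ip x\iota=1\,\}.
\]
The squared length between $x,x'\in Y_\kappa$ is $-2\ip x{x'}$. The
space $Y_0$ is isometric to $\RR^{2,1}$, by projection along $\iota$.
For $\kappa\ne0$, the translation $x\mapsto x+\iota/\kappa$ carries
$Y_\kappa$ to the quadric $\ip zz=1/\kappa$ in $\iota^\perp$. This is
a rescaled copy of $X^{2,1}_{\pm1}$, with the sign of $\kappa$. So it
is enough to prove the proposition in $Y_\kappa$ for all $\kappa$ near
zero.

Let $a_0,\dots,a_3$ and $b_1,\dots,b_6$ be the positions of the two
classes of vertices. Index the coordinates of $\RR^5$ by
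$\infty,0,1,2,3$. The edge lengths amount to the six vectors
\[
\hat x_j=\bigl(1,\ip{b_j}{a_0},\dots,\ip{b_j}{a_3}\bigr)\in\RR^5 .
\]
The Gram matrix of $\iota,a_0,\dots,a_3$ is
\[
Q=Q(\kappa,D)=\begin{pmatrix}-\kappa&\one^T\\ \one&D\end{pmatrix},
\]
where $D$ is an unknown symmetric $4\times4$ matrix with zero
diagonal. We write $S=Q^{-1}$ and $S(x)=x^TSx$.

Suppose that the $\hat x_j$ span $\RR^5$. Then $\iota,a_0,\dots,a_3$
is a basis in every realization, since a linear relation among them
would annihilate each $\hat x_j$. Thus $b_j$ is determined by
$\hat x_j$, and $\ip{b_j}{b_l}=\hat x_j^TS\hat x_l$. It follows that
congruence classes of realizations correspond bijectively to the
matrices $D$ such that
\begin{equation}\label{eq:real}
Q\text{ has signature }(3,2),\qquad S(\hat x_j)=0\quad(1\le j\le6).
\end{equation}

The block of $Q$ indexed by $\infty,0$ has signature $(1,1)$. Its
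Schur complement is the $3\times3$ matrix
\begin{equation}\label{eq:schur}
g_{il}=D_{il}-D_{0i}-D_{0l}-\kappa D_{0i}D_{0l}\qquad(1\le i,l\le3).
\end{equation}
So the signature of $Q$ is $(1,1)$ plus that of $g$. When $g$ is
invertible,
\begin{equation}\label{eq:S}
S(x)=2x_\infty x_0+\kappa x_0^2+g^{-1}(\tilde x),\qquad
\tilde x_i=x_i-x_0-D_{0i}(x_\infty+\kappa x_0).
\end{equation}

\subsection{Six points and eight cones}

Let $\mathcal C$ be the set of eight points in the projective closure
of $\RR^3$ consisting of the origin and the points at infinity in the
seven non-zero directions $e\in\{0,1\}^3$. A polynomial of degree at
most two on $\RR^3$ is \emph{singular at} $\nu$ if $\nu$ is in the
kernel of its homogenization, a quadratic form on $\RR^4$. By its
signature we mean that of this form.

\begin{lemma}\label{lem:points}
There are points $z_1,\dots,z_6\in\RR^3$ with the following
properties.
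\begin{enumerate}
\item Any three of $z_2,\dots,z_6$ span a plane, which has an equation
$\alpha\cdot y=1$ with $\alpha_1,\alpha_2,\alpha_3>0$.
\item The points $z_2,\dots,z_6$ do not lie in one plane, or in two
parallel planes.
\item For $\nu\in\mathcal C$, the polynomials of degree at most two
that vanish at $z_2,\dots,z_6$ and are singular at $\nu$ are the
multiples of one polynomial $F_\nu$ of signature $(2,1)$.
\item $F_0(z_1)<0$, and $F_\nu(z_1)>0$ for the other seven
$\nu\in\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the plane $y_1+y_2+y_3=6$, and let $z=(1,2,3)\in\Pi$.
Take affine coordinates centered at $z$ in which $\Pi$ is the plane of
the first two coordinates. Choose five distinct points $\omega_j$ on
the unit circle, and heights $\zeta_j$ so that the five points
$(\omega_j,\zeta_j)$ satisfy~(2). This excludes only finitely many
hyperplanes of heights. For small $\tau>0$ put
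$z_j=(\tau\omega_j,\tau^2\zeta_j)$, $2\le j\le6$. Then (2) holds by
affine invariance, and (1) holds because the planes tend to $\Pi$ as
$\tau\to0$.

No $\nu\in\mathcal C$ lies in the closure of $\Pi$. Projection from
$\nu$ to $\Pi$ moves each $z_j$ by $O(\tau^2)$. The five images thus
lie on a unique conic, which after magnification by $1/\tau$ tends to
the unit circle. The quadrics singular at $\nu$ are the cones over
conics in $\Pi$, so (3) follows. Moreover $F_\nu$ is negative at the
points that project inside this small ellipse around $z$, and positive
at those that project outside.

Take $z_1$ to be the midpoint of the origin of $\RR^3$ and $z$. From
the origin it projects to $z$. From each of the seven points at
infinity it projects to a fixed point other than $z$, because
$(1,2,3)$ is not parallel to any $e$. This gives~(4) for small $\tau$.
\end{proof}

\subsection{The limit}

Fix these points, and put $x_j^0=(1,0,z_j)\in\RR^5$.

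\begin{lemma}\label{lem:unique}
If $(\kappa,x_1,\dots,x_6)\in\RR\times(\RR^5)^6$ is close enough to
$(0,x_1^0,\dots,x_6^0)$ and $\gamma$ is large enough, then there is
exactly one $D$ such that
\begin{equation}\label{eq:gamma}
Q\text{ has signature }(3,2),\qquad S(x_1)=-\gamma,\qquad
S(x_j)=0\quad(2\le j\le6).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Existence.} For $(\kappa,D)$ near zero, \eqref{eq:schur} can be
solved smoothly and uniquely for $D$ in terms of $\kappa$ and $g$. Put
$h=1/\gamma$ and $g=hT^{-1}$. By~\eqref{eq:S} the equations become
\[
T(\tilde x_j)+h\,(2x_{j,\infty}x_{j,0}+\kappa x_{j,0}^2)=
\begin{cases}-1&j=1,\\0&j\ge2,\end{cases}
\]
and they extend smoothly to $h=0$. At $h=0$ and the base point we have
$\tilde x_j=z_j$, and the system is linear in $T$. By
Lemma~\ref{lem:points}(3) and~(4) it is non-singular, with solution
$T_0=F_0/|F_0(z_1)|$, a quadratic form on $\RR^3$ of signature
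$(2,1)$. The implicit function theorem gives, for all nearby
parameters, a unique solution $T$ near $T_0$. For $h>0$ its matrix $Q$
has signature $(3,2)$.

\smallskip
\emph{Uniqueness.} Take any sequence of solutions of~\eqref{eq:gamma}
with $(\kappa,x)$ tending to the base point and $\gamma\to\infty$. It
suffices to show that, along a subsequence, $D\to0$ and
$g^{-1}/\gamma\to T_0$.

We have $\|S\|\to\infty$ and $\|Q\|\ge1$ in the operator norm. Pass to
a subsequence on which
\[
Q/\|Q\|\to Q_\infty,\qquad S/\|S\|\to S_\infty .
\]
Then $S_\infty Q_\infty=0$. (Such pairs of limits are familiar from
the classical theory of complete quadrics.) We will use the following
fact.
\begin{quote}
$(*)$ If the ranks of $Q_\infty$ and $S_\infty$ add up to five, the
signature of $Q$ is eventually the sum of their signatures.
\end{quote}
Indeed, the non-zero eigenvalues of $Q_\infty$ give the signs of the
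eigenvalues of $Q$ of order $\|Q\|$, and those of $S_\infty$ give the
signs of the eigenvalues of order $1/\|S\|$. These two groups are
disjoint because $\|Q\|\,\|S\|\to\infty$.

The matrix $S$ sends $(-\kappa,\one)$, the first column of $Q$, to a
unit vector. So $S_\infty$ kills $(0,\one)$. It therefore descends to
the quotient by this vector, with coordinates $x_\infty$ and
$y_i=x_i-x_0$, where it is the homogenization of the non-zero
polynomial $F(y)=S_\infty(1,0,y)$. This polynomial vanishes at
$z_2,\dots,z_6$, and $F(z_1)\le0$. Since the five points are not
coplanar, $S_\infty$ has rank at least two. If its rank is two, it is
for the same reason indefinite, and so is a product of two real linear
forms.

Suppose first that $D$ is unbounded, so that we may assume
$\|D\|\to\infty$. Then $Q_\infty=0\oplus D_\infty$, where $D_\infty$
is non-zero with zero diagonal, and so has rank at least two. The
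kernel of $S_\infty$ contains the span of $(0,\one)$ and the columns
of $Q_\infty$, which lies in the hyperplane $x_\infty=0$. If this span
had dimension three or more, $F$ would depend on a single linear
function of $y$, contrary to Lemma~\ref{lem:points}(2). So $D_\infty$
has rank two and its range contains $\one$. Having trace zero, it has
signature $(1,1)$, and we can write
$D_\infty=\beta\beta'^T+\beta'\beta^T$ with $\beta_i\beta'_i=0$ for
all $i$. As $\one$ is in the span of $\beta$ and $\beta'$, these are
multiples of the indicator vectors of two complementary non-empty
sets. The set that omits the index $0$ gives a direction
$e\in\{0,1\}^3$, and $F$ is singular at the corresponding point
$\nu\in\mathcal C$. So $F$ is a multiple of $F_\nu$. By~$(*)$ the
multiple is positive, since $Q$ has signature $(3,2)$. But then
$F(z_1)>0$ by Lemma~\ref{lem:points}(4), a contradiction.

So we may assume that $D$ converges to some $\bar D$. Then $Q_\infty$
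is a positive multiple of $Q(0,\bar D)$. Let $\bar g$ be the Schur
complement~\eqref{eq:schur} of $Q(0,\bar D)$. Since $Q_\infty$ has
rank at most three, $\bar g$ has rank at most one.

Suppose that $\bar g$ has rank one. Then $S_\infty$ has rank two, and
$F=0$ is a pair of planes. The column of $Q(0,\bar D)$ with index $0$
is $(1,0,y^*)$, where $y^*_i=\bar D_{0i}=-\bar g_{ii}/2$. It is in the
kernel of $S_\infty$, so $y^*$ lies on both planes. One of the planes
contains three of $z_2,\dots,z_6$. By Lemma~\ref{lem:points}(1), some
$y_i^*$ is positive, so $\bar g$ is negative semidefinite. Now $(*)$
shows that $Q$ has signature $(1,2)+(1,1)=(2,3)$, again a
contradiction.

Hence $\bar g=0$, which means $\bar D=0$. The column with index $0$ is
now $(1,0,0,0,0)$, so $F$ is singular at the origin and is a multiple
of $F_0$. In particular $F(z_1)\ne0$, and
$\gamma/\|S\|\to-F(z_1)>0$. So $S/\gamma$ converges to
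$S_\infty/|F(z_1)|$. The lower right $3\times3$ block of $S$ is
$g^{-1}$, and we conclude that $g^{-1}/\gamma\to T_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Fix a large number $\ell$. Let $\kappa$ be near zero, and let the edge
lengths be near those given by
\[
\hat x_1=x_1^0+\ell\,(0,\one),\qquad \hat x_j=x_j^0\quad(j\ge2).
\]
These vectors span $\RR^5$, since the last five span the hyperplane
$x_0=0$ and the first is not in it. Put
$x_1=\hat x_1-\ell\,(-\kappa,\one)$ and $x_j=\hat x_j$ for $j\ge2$.
Since $(-\kappa,\one)$ is the first column of $Q$,
\[
S(x_1)=S(\hat x_1)-2\ell-\kappa\ell^2 .
\]
So~\eqref{eq:real} is equivalent to~\eqref{eq:gamma} with
$\gamma=2\ell+\kappa\ell^2$, and Lemma~\ref{lem:unique} applies.
\end{proof}

\section{Higher dimensions}\label{sec:higher}

Say that a graph is \emph{openly globally rigid} in $X$ if it has a
non-empty open set of globally rigid frameworks in $X$. The length map
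is continuous, so Propositions~\ref{prop:plane} and~\ref{prop:three}
show that $\Gamma_2$ has this property in $\RR^{1,1}$ and that
$\Gamma_3$ has it in each $X^{2,1}_\kappa$. The standard coning
correspondence (compare~\cite{CW}) carries it up one dimension.

\begin{lemma}\label{lem:cone}
Suppose that $\Gamma$ is openly globally rigid in one of the quadrics
$\ip xx=\pm1$ in $\RR^{a,b}$. Then $\Gamma^*$ is openly globally rigid
in $X^{a,b}_\kappa$ for each $\kappa\in\{-1,0,1\}$.
\end{lemma}

\begin{proof}
Call $p\in(\RR^{a,b})^\Verts$ \emph{determined} if every configuration
in $\RR^{a,b}$ with the same inner products on the diagonal and the
edges has the same Gram matrix. This property is preserved when the
vectors are multiplied by positive scalars. So the hypothesis gives a
non-empty open set $O$ of determined configurations that is closed
under such scalings.

Let $o$ be the position of the cone vertex. For $\kappa=0$, the
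framework $(o,p)$ is globally rigid whenever $p-o\in O$. For
$\kappa=\pm1$, write $p_u=\bar p_u+c_uo$ with
$\bar p_u\in o^\perp\cong\RR^{a,b}$. The edge lengths of $\Gamma^*$
determine the $c_u$, and then the inner products of the $\bar p_u$ on
the diagonal and the edges. So $(o,p)$ is globally rigid whenever
$\bar p\in O$. Such frameworks exist: scale $\bar p\in O$ to be small
and solve $c_u^2=1-\kappa\ip{\bar p_u}{\bar p_u}$. They form an open
set for fixed $o$, and moving them by isometries gives an open set of
frameworks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The graph $\Gamma_d$ has $n\ge d+2$ vertices and exactly
$dn-\binom{d+1}2$ edges. If it had a minimal stress kernel, it would
be generically rigid in $\EE^d$ by Theorem~\ref{thm:ght}. Its generic
rigidity matrix would then have independent rows~\cite{AR}, so the
only stress matrix would be zero, whose kernel has dimension $n>d+1$.
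This is a contradiction.

It remains to show that $\Gamma_d$ is openly globally rigid in $X$. We
have done this for the Minkowski plane and for signature $(2,1)$, and
signature $(1,2)$ follows by negating the form. By
Lemma~\ref{lem:cone}, the statement for all three curvatures in
signature $(s,t)$ implies it for all three curvatures in signatures
$(s+1,t)$ and $(s,t+1)$. Induction covers all $s,t\ge1$ with
$s+t\ge3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Let $X$ be any space form of dimension $d$. A generic framework with
at most $d+1$ vertices is globally rigid exactly when its graph is
complete, since all its squared lengths can be varied independently.
If a larger graph has a minimal stress kernel, all its generic
frameworks in $X$ are globally rigid. For flat $X$ this follows from
Theorems~\ref{thm:ght} and~\ref{thm:known}(3). For curved $X$ apply
the same results to the cone, using Theorem~\ref{thm:known}(2), after
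rescaling the vertices as in Section~\ref{sec:proof}. Together with
Theorem~\ref{thm:main}, this proves the positive assertions.

Now let $X=X^{s,t}_{\kappa_0}$ be as in Theorem~\ref{thm:sharp}. Then
$\Gamma_d$ has a globally rigid generic framework in $X$, and we must
find one that is not globally rigid. By Theorem~\ref{thm:known}(3)
there are equivalent, non-congruent frameworks $p,q$ of $\Gamma_d$ in
$\RR^{s,t}$ with $p$ generic. This settles the flat case.

For the curved case, note that $\Gamma_d$ has a globally rigid generic
framework in $\RR^{s,t}$, and so is generically locally rigid there.
By the edge count, the length map is a submersion at $p$. In
stereographic coordinates, the squared length in the space of
signature $(s,t)$ and curvature $\kappa$ is
\[
\frac{\ip{x-y}{x-y}}{(1+\kappa\ip xx/4)(1+\kappa\ip yy/4)},
\]
which depends smoothly on $\kappa$. By the implicit function theorem,
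for small $\kappa$ of either sign, each framework $q'$ near $q$ is
equivalent in curvature $\kappa$ to a framework $p'$ near $p$, and the
two are not congruent. After rescaling, we have a non-empty open set
of frameworks in $X$ that are not globally rigid, and it contains a
generic one.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
L.~Asimow and B.~Roth, \emph{The rigidity of graphs},
Trans. Amer. Math. Soc. \textbf{245} (1978), 279--289.

\bibitem{BBL}
D.~I. Bernstein, G.~Blekherman, and K.~Lee,
\emph{Typical ranks in symmetric matrix completion}, arXiv:1909.06593.

\bibitem{CGG}
J.~Capco, M.~Gallet, G.~Grasegger, C.~Koutschan, N.~Lubbes, and
J.~Schicho, \emph{The number of realizations of a Laman graph},
SIAM J. Appl. Algebra Geom. \textbf{2} (2018), 94--125.

\bibitem{Con91}
R.~Connelly, \emph{On generic global rigidity}, Applied Geometry and
Discrete Mathematics, DIMACS Series, vol.~4, Amer. Math. Soc., 1991,
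147--155.

\bibitem{Con05}
R.~Connelly, \emph{Generic global rigidity},
Discrete Comput. Geom. \textbf{33} (2005), 549--563.

\bibitem{CW}
R.~Connelly and W.~Whiteley,
\emph{Global rigidity: the effect of coning},
Discrete Comput. Geom. \textbf{43} (2010), 717--735.

\bibitem{DNS}
S.~Dewar, A.~Nixon, and B.~Smith,
\emph{Odd realisation numbers of rigid graphs}, arXiv:2611.12245.

\bibitem{FP}
G.~Fischer and J.~Piontkowski, \emph{Ruled varieties}, Vieweg, 2001.

\bibitem{GHT}
S.~J. Gortler, A.~D. Healy, and D.~P. Thurston,
\emph{Characterizing generic global rigidity},
Amer. J. Math. \textbf{132} (2010), 897--939; arXiv:0710.0926.

\bibitem{GT}
S.~J. Gortler and D.~P. Thurston, \emph{Generic global rigidity in
complex and pseudo-Euclidean spaces}, Rigidity and Symmetry, Fields
Institute Communications, Springer, 2014, 131--154; arXiv:1212.6685.

\bibitem{JO}
B.~Jackson and J.~C. Owen,
\emph{The number of equivalent realisations of a rigid graph},
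arXiv:1204.1228.

\bibitem{Whi}
W.~Whiteley, \emph{Cones, infinity and 1-story buildings},
Structural Topology \textbf{8} (1983), 53--70.

\end{thebibliography}

\end{document}
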